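\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref,fullpage,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{back}[thm]{Background}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\setlist[enumerate]{noitemsep,label=(\arabic*)}

\title{Presentability by products in every finite cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

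\begin{document}

\begin{abstract}
De la Harpe and Kotschick determined the finitely presented groups of virtual cohomological dimension at most two that are presentable by products. We extend their theorem to every dimension $n$, under the optimal finiteness hypothesis $\FP_{n-1}$. The main step is to show that the centre of a group of type $\FP$ is finitely generated, and that dividing by a central subgroup lowers the rational cohomological dimension by exactly its rank.

As applications, we list the finitely presented groups of dimension three that are presentable by products, and we show that a closed aspherical manifold is dominated by a product only if its fundamental group is virtually a direct product.
\end{abstract}

\maketitle

\section{Motivation}

A closed connected oriented manifold is \textbf{dominated} by another one of the same dimension if it receives from it a map of non-zero degree. Taking up a suggestion of Gromov, Kotschick and L\"oh \cite{KoL09} studied the following problem.

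\begin{ques}\label{q:dom}
Which manifolds are dominated by a product of two manifolds of positive dimensions?
\end{ques}

They showed that if such a manifold is aspherical, or just rationally essential, then its fundamental group has the property defined next.

\begin{defn}
An infinite group $\Gamma$ is \textbf{presentable by a product} if it has infinite subgroups $\Gamma_1,\Gamma_2$ that commute elementwise and for which $\Gamma_1\Gamma_2$ has finite index in $\Gamma$. We call $\Gamma_1,\Gamma_2$ the \textbf{factors} of the presentation.
\end{defn}

\begin{exe}
The following facts are from \cite{KoL09}.
\begin{enumerate}
\item Direct products of two infinite groups, and groups with infinite centre, are presentable by products.
\item A group is presentable by a product if and only if a given subgroup of finite index is.
\item Non-elementary hyperbolic groups are not presentable by products.
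\end{enumerate}
\end{exe}

Our starting point is Theorem 4.2 of \cite{HaK}. We write $F_k$ for the free group of rank $k$.

\begin{thm}[de la Harpe--Kotschick]\label{t:HK}
Among the infinite finitely presented groups with $\vcd\le 2$, those presentable by products are exactly the groups that are virtually $\Z$ or virtually $F_k\times F_l$ with $k,l\ge1$.
\end{thm}

To go to higher dimensions, one would like to divide by the central subgroup $\Gamma_1\cap\Gamma_2$ and argue by induction. The difficulty is that this subgroup might not be finitely generated, and the quotient might have infinite dimension, even over $\Q$. Fel'dman's formula for the dimension of an extension \cite{Fel71} takes finite dimensionality of the quotient as a hypothesis.

When the subgroup has codimension one, the theory of ends resolves the difficulty; see Bieri \cite{Bie81}, Kropholler \cite{Kro90} and Margolis \cite{Mar19}. For Poincar\'e duality groups of dimension three it was resolved by Bowditch \cite{Bow04}. In general, even the vanishing of $H^*(\Gamma/\langle z\rangle;\Q)$ in high degrees, for $z$ central and $\Gamma$ with a finite classifying space, is the \emph{central part of Burghelea's conjecture} \cite{Bur85}. It appears as a hypothesis in \cite{HLLRW21}; see also \cite{Bus26}.

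\subsection*{Overview}
Section~\ref{s:main} contains the main result, Theorem~\ref{t:main}. Let $\Gamma$ be of type $\FP_{n-1}$ with $\vcd\Gamma\le n$. Then $\Gamma$ is presentable by a product if and only if it is virtually an iterated central extension
\[
1\longrightarrow N\longrightarrow \Gamma_0\longrightarrow \Lambda_1\times\dots\times\Lambda_s\longrightarrow 1
\]
with $N\ne1$ or $s\ge2$. Here $N$ is finitely generated, torsion-free and nilpotent, the $\Lambda_i$ are infinite groups of type $\FP_\infty$ not presentable by products, and the rational dimensions of these pieces add up to that of $\Gamma$. The case $n=2$ contains Theorem~\ref{t:HK}.

In Section~\ref{s:centre} we remove the difficulty described above for all groups of type $\FP$ (Theorem~\ref{t:centre}). This proves the central part of Burghelea's conjecture, and the finite generation of the centre, for these groups. To our knowledge both statements were open, even for fundamental groups of closed aspherical manifolds.

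The proof uses a vanishing theorem for cycles with bounded steps, given in Section~\ref{s:cycles}. For trivial coefficients this is a case of the sparse-chain theorem in OpenAI's recent proof of the Bass conjecture \cite{OAI26}, where it is applied to cycles built from idempotents. Our observation is that \emph{every} homology class of $\Gamma/\langle z\rangle$ has such a representative. We also give a short new proof of the vanishing theorem, valid for all coefficients, so that nothing here depends on that preprint.

Section~\ref{s:appl} treats dimensions three and four, and answers Question~\ref{q:dom} for aspherical manifolds.

\section{Groups of finite virtual cohomological dimension}\label{s:main}

The conditions $\FP_n$, $\FP_\infty$ and $\FP$, and the dimension $\cd$, are taken over $\Z$, while $\cd_\Q$ is the dimension over $\Q$. Type $\FP_1$ means finitely generated, and finitely presented groups are of type $\FP_2$.

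\begin{defn}
Let $\F$ be the class of groups of type $\FP_\infty$ with $\cd_\Q<\infty$.
\end{defn}

This class contains every group that is virtually of type $\FP$. We need the larger class because central quotients may have torsion.

\begin{back}\label{back}
We use the following standard facts; see \cite{Bie81,Bro82}.
\begin{enumerate}
\item A group $\Gamma$ is of type $\FP_n$ if and only if $\varinjlim H^k(\Gamma;M_i)=0$ for all $k\le n$ and all direct systems with $\varinjlim M_i=0$ \cite[Theorem 1.3]{Bie81}. In particular, type $\FP_n$ passes to retracts. Together with $\cd\Gamma\le n$, it implies type $\FP$.
\item If $N$ is a normal subgroup of type $\FP_\infty$, then $\Gamma$ is of type $\FP_n$ if and only if $\Gamma/N$ is \cite[Proposition 2.7]{Bie81}.
\item Type $\FP_n$ and $\cd_\Q$ are unchanged on passing to a subgroup of finite index, or to a quotient by a finite normal subgroup. The groups with $\cd_\Q=0$ are the finite ones.
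\item For $\Gamma\in\F$, the number $\cd_\Q\Gamma$ is the largest $i$ with $H^i(\Gamma;\Q\Gamma)\ne0$. By the K\"unneth formula, $\cd_\Q$ is additive on direct products of groups in $\F$.
\item A finitely generated group with $\cd_\Q\le1$ is virtually free \cite{Dun79}.
\end{enumerate}
\end{back}

We call a normal subgroup $N$ of $\Gamma$ \textbf{hypercentral} if it lies in the $j$-th term of the upper central series of $\Gamma$ for some finite $j$. Such a subgroup is nilpotent, and $h(N)$ denotes its Hirsch length.

\begin{thm}\label{t:main}
Let $n\ge2$, and let $\Gamma$ be an infinite group of type $\FP_{n-1}$ with $\vcd\Gamma\le n$. Then $\Gamma$ is presentable by a product if and only if it has a finite index subgroup $\Gamma_0$ of type $\FP$ that fits into an exact sequence
\begin{equation}\label{eq:ext}
1\longrightarrow N\longrightarrow \Gamma_0\longrightarrow \Lambda_1\times\dots\times\Lambda_s\longrightarrow 1,\qquad s\ge0,
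\end{equation}
in which
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N$ is finitely generated and hypercentral in $\Gamma_0$;
\item each $\Lambda_i$ is an infinite group in $\F$ that is not presentable by a product;
\item $h(N)+\cd_\Q\Lambda_1+\dots+\cd_\Q\Lambda_s=\cd_\Q\Gamma$;
\item $N\neq1$ or $s\ge2$.
\end{enumerate}
\end{thm}

The essential ingredient is the next theorem, which is proved in Section~\ref{s:centre}.

\begin{thm}\label{t:centre}
Let $\Gamma\in\F$, and let $A$ be a central subgroup of $\Gamma$. Then $A$ is finitely generated, $\Gamma/A\in\F$, and
\[
\cd_\Q(\Gamma/A)=\cd_\Q\Gamma-\rk A .
\]
\end{thm}

By \cite[Theorem 2.1]{HaK}, a finitely generated group can be presentable by products without being presentable by a product of finitely generated groups. In $\F$ the factors always inherit the finiteness properties of the group.

\begin{prop}\label{p:factors}
Let $\Gamma_1,\Gamma_2$ be the factors of a presentation of $\Gamma\in\F$ by a product, and put $A=\Gamma_1\cap\Gamma_2$. Then $A$ is finitely generated, the groups $\Gamma_i$ and $\Gamma_i/A$ are in $\F$, and
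\[
\cd_\Q\Gamma=\rk A+\cd_\Q(\Gamma_1/A)+\cd_\Q(\Gamma_2/A),\qquad \cd_\Q\Gamma_i=\rk A+\cd_\Q(\Gamma_i/A).
\]
\end{prop}

\begin{proof}
The subgroup $A$ is central in $\Gamma_1\Gamma_2\in\F$, with quotient $\Gamma_1/A\times\Gamma_2/A$. By Theorem~\ref{t:centre}, $A$ is finitely generated and this product is in $\F$. Hence so are its factors, and the first formula follows from \ref{back}(4). By \ref{back}(2) the $\Gamma_i$ are in $\F$. The second formula is Theorem~\ref{t:centre} for $\Gamma_i$.
\end{proof}

\begin{prop}\label{p:decomp}
Every $\Gamma\in\F$ has a finite index subgroup $\Gamma_0$ with an exact sequence \eqref{eq:ext} satisfying \textup{(i)--(iii)}.
\end{prop}

\begin{proof}
We use induction on $\cd_\Q\Gamma$. If $\Gamma$ is finite, take $\Gamma_0=1$. If it is infinite and not presentable by a product, take $N=1$ and $\Gamma_0=\Lambda_1=\Gamma$.

Otherwise let $\Gamma_1,\Gamma_2,A$ be as in Proposition~\ref{p:factors}, and put $Q_i=\Gamma_i/A$. Since $\Gamma_2$ is infinite,
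\[
\cd_\Q Q_1=\cd_\Q\Gamma-\cd_\Q\Gamma_2<\cd_\Q\Gamma,
\]
and likewise for $Q_2$. The induction hypothesis gives finite index subgroups $Q_i'\subset Q_i$ with hypercentral subgroups $N_i$. Let $\Gamma_0$ and $N$ be the preimages in $\Gamma_1\Gamma_2$ of $Q_1'\times Q_2'$ and $N_1\times N_2$. As $A$ is central and finitely generated, $N$ satisfies (i), and $h(N)=\rk A+h(N_1)+h(N_2)$. The quotient $\Gamma_0/N=Q_1'/N_1\times Q_2'/N_2$ is a product as in (ii). Finally, (iii) follows from the first formula of Proposition~\ref{p:factors}.
\end{proof}

\begin{lem}\label{l:FP}
Let $n\ge2$. A group $\Gamma$ of type $\FP_{n-1}$ with $\cd\Gamma\le n$ that is presentable by a product is of type $\FP$.
\end{lem}

\begin{proof}
We may assume that $\Gamma=\Gamma_1\Gamma_2$. Note that $\Gamma$ is torsion-free.

Suppose that $\Gamma_1\cap\Gamma_2=1$. Then $\Gamma=\Gamma_1\times\Gamma_2$, and each $\Gamma_i$ is of type $\FP_{n-1}$. Moreover $\Gamma_i\times\Z$ embeds in $\Gamma$, so $\cd\Gamma_i\le n-1$. Thus both factors, and $\Gamma$, are of type $\FP$.

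Otherwise $\Gamma$ has a central element $z$ of infinite order, and $\Lambda=\Gamma/\langle z\rangle$ is of type $\FP_{n-1}$. For a free $\Z\Gamma$-module $F$ we have $H^0(\langle z\rangle;F)=0$ and $H^1(\langle z\rangle;F)=F/(z-1)F$. The Hochschild--Serre spectral sequence therefore gives
\[
H^n(\Gamma;F)\cong H^{n-1}\big(\Lambda;F/(z-1)F\big).
\]
The functor $H^{n-1}(\Lambda;-)$ commutes with direct sums, since $\Lambda$ is of type $\FP_{n-1}$. Hence the natural map
\[
H^n(\Gamma;\Z\Gamma)\otimes_{\Z\Gamma}M\longrightarrow H^n(\Gamma;M)
\]
is bijective for free $M$. Both sides are right exact in $M$, because $\cd\Gamma\le n$, so it is bijective for all $M$. Thus $H^n(\Gamma;-)$ commutes with direct limits, and \ref{back}(1) shows that $\Gamma$ is of type $\FP_n$, hence of type $\FP$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:main}}]
Let $\Gamma$ be presentable by a product. After passing to a subgroup of finite index we have $\cd\Gamma\le n$, so $\Gamma$ is of type $\FP$ by Lemma~\ref{l:FP}. Proposition~\ref{p:decomp} gives (i)--(iii). If (iv) failed, $\Gamma_0$ would be trivial or isomorphic to $\Lambda_1$, and neither is presentable by a product.

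Conversely, assume (i)--(iv). A non-trivial hypercentral subgroup meets the centre non-trivially, and $\Gamma_0$ is torsion-free. So if $N\ne1$, the centre of $\Gamma_0$ is infinite. If $N=1$, then $\Gamma_0$ is a direct product of at least two infinite groups.
\end{proof}

\begin{rem}
The hypothesis $\FP_{n-1}$ cannot be weakened to $\FP_{n-2}$. Let $K$ be the kernel of the homomorphism $(F_2)^{n-1}\to\Z$ sending each standard generator to $1$. By results of Stallings and Bieri, $K$ is of type $\FP_{n-2}$ but not $\FP_{n-1}$; see \cite{Bie81}. The group $K\times\Z$ has $\cd\le n$ and is presentable by a product, but it is not virtually of type $\FP$.
\end{rem}

\section{Quotients by central subgroups}\label{s:centre}

We work with real coefficients, in order to take expectations later. A resolution $(P_j,\partial_j)$ is \textbf{eventually periodic} if $P_{j+2}=P_j$ and $\partial_{j+2}=\partial_j$ for all large $j$. The first lemma is an instance of the periodicity of resolutions over hypersurfaces, familiar from commutative algebra \cite{Eis80}.

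\begin{lem}\label{l:periodic}
Let $\Gamma\in\F$, let $z$ be a central element of infinite order, and put $\Lambda=\Gamma/\langle z\rangle$. Then $\R$ has an eventually periodic resolution by finitely generated projective $\R\Lambda$-modules.
\end{lem}

\begin{proof}
Let $P_*$ be a resolution of $\R$ by finitely generated projective $\R\Gamma$-modules, with $P_j=0$ for $j>k$, where $k\ge2$. Then $\bar P_*=P_*/(z-1)P_*$ is a complex of finitely generated projective $\R\Lambda$-modules. Its homology $H_*(\langle z\rangle;\R)$ is the trivial module $\R$ in degrees $0$ and $1$, and vanishes otherwise.

By \ref{back}(2), $\R$ has a resolution $L_*$ by finitely generated projective $\R\Lambda$-modules. Lift $L_0\to\R\cong H_1(\bar P)$ to a map $u_0$ from $L_0$ to the $1$-cycles of $\bar P$. Since $\bar P$ is exact in degrees $\ge2$, there are maps $u_j\colon L_j\to\bar P_{j+1}$ with $\partial u_j=u_{j-1}\partial$. The mapping cone
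\[
L'_j=\bar P_j\oplus L_{j-2},\qquad \partial(p,x)=(\partial p+u(x),-\partial x),
\]
is again a resolution of $\R$ by finitely generated projective modules.

Let $K_j=\coker(L_{j+1}\to L_j)$ be the $j$-th syzygy of $L_*$. The $(k+2)$-nd syzygy of $L'_*$ is $K_k$. By Schanuel's lemma, there are finitely generated projective modules $U,U'$ with $K_{k+2}\oplus U\cong K_k\oplus U'$. Call this module $K$. We obtain exact sequences
\begin{gather*}
0\to K\to L_{k+1}\oplus U\to L_k\oplus U'\to K\to0,\\
0\to K\to L_{k-1}\oplus U'\to L_{k-2}\to\dots\to L_0\to\R\to0 .
\end{gather*}
Splicing infinitely many copies of the first onto the second proves the lemma.
\end{proof}

Let $C_j=\R[\Lambda^{j+1}]$ be the standard resolution of a group $\Lambda$. For an $\R\Lambda$-module $V$, the groups $H_*(\Lambda;V)$ are the homology of the coinvariants $(C_*\otimes_\R V)_\Lambda$. Given $S\subset\Lambda$, we call $(g_0,\dots,g_j)$ an \textbf{$S$-path} if $g_{i-1}^{-1}g_i\in S$ for $1\le i\le j$.

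\begin{prop}\label{p:finite}
Let $\Lambda$ be a finitely generated group such that $\R$ has an eventually periodic resolution $P_*$ by finitely generated projective $\R\Lambda$-modules. Then $\cd_\Q\Lambda<\infty$.
\end{prop}

\begin{proof}
Write $P_j$ as a direct summand of a free module $W_j$ with a finite basis, with projection $\pi_j\colon W_j\to P_j$. Make these choices periodically for large $j$. The maps $D_j=\partial_j\pi_j\colon W_j\to W_{j-1}$ are then given by finitely many different matrices. Choose a finite symmetric generating set $S$ containing $1$ and the supports of all their entries.

Let $\varepsilon\colon P_0\to\R$ be the augmentation, and let $\kappa(g_0,\dots,g_j)=(1,g_0,\dots,g_j)$ be the usual contraction of $C_*$. Define $\R\Lambda$-linear maps $f_j\colon W_j\to C_j$ on basis elements $w$ by
\[
f_0(w)=\varepsilon(\pi_0w)\cdot(1),\qquad f_j(w)=\kappa\big(f_{j-1}(D_jw)\big).
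\]
By induction, $f_{j-1}(D_jw)$ is a reduced cycle, and so $\partial f_j=f_{j-1}D_j$. Thus $f$ restricts to a chain map $P_*\to C_*$ that preserves augmentations, and this map is a homotopy equivalence.

Again by induction, $f_j(w)$ is a linear combination of $S$-paths starting at $1$. Indeed, $f_{j-1}(D_jw)$ is then a combination of $S$-paths starting in $S$. Hence, for every $m$ and every $V$, each class in $H_m(\Lambda;V)$ is represented by a sum of terms $\sigma\otimes v$ with $\sigma$ an $S$-path. \emph{The set $S$ does not depend on $m$.} By Theorem~\ref{t:vanish} below, there is an $m\ge2$ with $H_m(\Lambda;V)=0$ for all $V$.

The $(m-1)$-st syzygy of $P_*$ is therefore flat. It is finitely presented, so it is projective. Thus $\R$ has a projective resolution of finite length over $\R\Lambda$, and hence over $\Q\Lambda$. As $\Q$ is a direct summand of $\R$, we get $\cd_\Q\Lambda<\infty$.
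\end{proof}

The next lemma is due to Kropholler \cite{Kro93}. We recall the short argument.

\begin{lem}\label{l:torsion}
The finite subgroups of a group $\Gamma\in\F$ have bounded order.
\end{lem}

\begin{proof}
Let $P_*$ be a resolution of $\Z$ by finitely generated free $\Z\Gamma$-modules. Take $d>\cd_\Q\Gamma$, and let $K$ be the image of $P_d\to P_{d-1}$. The surjection $P_d\to K$ splits after tensoring with $\Q$. Since $K$ is finitely generated, multiplication by some integer $\nu\ge1$ on $K$ factors through $P_d$. For a finite subgroup $H$, it follows that $\nu$ annihilates the Tate cohomology group $\widehat H^d(H;K)\cong\widehat H^0(H;\Z)=\Z/|H|\Z$. So $|H|$ divides $\nu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:centre}}]
We use induction on $\cd_\Q\Gamma$. If $A$ is a torsion group, it is locally finite, hence finite by Lemma~\ref{l:torsion}, and \ref{back}(3) applies.

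Otherwise choose $z\in A$ of infinite order, and put $\Lambda=\Gamma/\langle z\rangle$. By \ref{back}(2), Lemma~\ref{l:periodic} and Proposition~\ref{p:finite}, we have $\Lambda\in\F$. The Hochschild--Serre spectral sequence gives $H^{i+1}(\Gamma;\Q\Gamma)\cong H^i(\Lambda;\Q\Lambda)$, so $\cd_\Q\Lambda=\cd_\Q\Gamma-1$ by \ref{back}(4). Now apply the induction hypothesis to the central subgroup $A/\langle z\rangle$ of $\Lambda$.
\end{proof}

\section{Cycles with bounded steps}\label{s:cycles}

Let $\Lambda$ be a group with a finite symmetric generating set $S$ containing $1$, and fix an integer $b\ge\max(2,|S|)$. Let $d$ be the left invariant word metric. A closed ball $B(g,r)$ of integer radius has at most $b^r$ elements.

\begin{thm}\label{t:vanish}
Put $\lambda=16\log b$, and let $m$ be an integer with $\sqrt m\ge4e\lambda b^{13}$. Let $V$ be any $\R\Lambda$-module. Then every $m$-cycle of $(C_*\otimes V)_\Lambda$ that is a sum of terms $\sigma\otimes v$, with $\sigma$ an $S$-path, is a boundary.
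\end{thm}

For trivial coefficients and large $m$, this follows from \cite[Section 2]{OAI26}; by the Gysin sequence, that case would be enough for Theorem~\ref{t:centre}. The basic mechanism is also taken from \cite{OAI26}: there are only exponentially many paths of length $m$, whereas each spans a simplex of volume $1/m!$. The proof given there uses separating filtrations, following Papasoglu, Alpert and Braun--Sauer. We use instead the exponentially shifted Voronoi cells of Miller, Peng and Xu \cite{MPX13}, a percolation estimate, and the mass transport principle \cite{BLPS99}.

\begin{proof}
Let $O_*$ be the complex of oriented real chains of the full simplex with vertex set $\Lambda$. Simplices have finite stabilizers, so $O_*$ is a projective resolution of $\R$ over $\R\Lambda$. Give $O_j$ the invariant Euclidean norm for which the simplices are orthonormal.

\smallskip
\emph{Step 1: random covers.}
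Let $\omega=(\omega_x)_{x\in\Lambda}$ be independent exponential random variables of rate $\lambda$. The action $(g\omega)_x=\omega_{g^{-1}x}$ preserves their joint law. For $\sigma=(g_0,\dots,g_j)$ and a point $t=(t_0,\dots,t_j)$ of the standard simplex $\Delta^j$, define the \emph{score} of $x\in\Lambda$ to be
\[
\min(\omega_x,m)-\sum_{i=0}^j t_i\,d(x,g_i).
\]
Put $\rho=\max_i d(g_0,g_i)$. The score of $g_0$ is at least $-\rho$, and that of $x$ is at most $m+\rho-d(x,g_0)$. So the maximal score is attained, and only at points of $B(g_0,m+2\rho)$.

Let $T_x\subset\Delta^j$ be the set where $x$ has maximal score. The non-empty $T_x$ form a finite cover of $\Delta^j$ by closed convex sets. Its nerve $X_\omega(\sigma)$ is a finite simplicial complex with vertices in $\Lambda$, and is contractible by the nerve theorem. We have $X_\omega(\sigma')\subset X_\omega(\sigma)$ for each face $\sigma'$ of $\sigma$, and $X_{g\omega}(g\sigma)=gX_\omega(\sigma)$.

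If $\sigma$ is an $S$-path of length $m$ starting at $g$, then $\rho\le m$. In that case $X_\omega(\sigma)$ has its vertices in $B(g,3m)$, and depends only on the restriction of $\omega$ to this ball.

\smallskip
\emph{Step 2: a random chain map.}
Define an $\R$-linear chain map $\Phi_\omega\colon C_*\to O_*$ by induction on the degree. In degree $0$, let $\Phi_\omega(\sigma)$ be the average of the vertices of $X_\omega(\sigma)$. In positive degree, let $\Phi_\omega(\sigma)$ be the unique chain of least norm in $X_\omega(\sigma)$ with boundary $\Phi_\omega(\partial\sigma)$. It exists because $X_\omega(\sigma)$ is contractible. By uniqueness,
\[
\Phi_{g\omega}(g\sigma)=g\,\Phi_\omega(\sigma).
\]
For fixed $\sigma$, the chain $\Phi_\omega(\sigma)$ is determined by the nerves of $\sigma$ and its faces. So it is a measurable function of $\omega$ with finitely many values. The expectation $\Psi=\Exp\,\Phi_\omega$ is thus a $\Lambda$-equivariant chain map $C_*\to O_*$ preserving augmentations. Hence $\Psi$ is a homotopy equivalence over $\R\Lambda$.

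\smallskip
\emph{Step 3: bad points do not percolate.}
Call $g\in\Lambda$ \emph{bad} if $\dim X_\omega(\sigma)\ge m$ for some $S$-path $\sigma$ of length $m$ starting at $g$. The probability $q$ of this event does not depend on $g$.

Let $\sigma=(g_0,\dots,g_m)$ be such a path with $g_0=1$. In the coordinates $\tau_i=t_i+\dots+t_m$, the simplex $\Delta^m$ becomes $\{1\ge\tau_1\ge\dots\ge\tau_m\ge0\}$, which has volume $1/m!$. Moreover
\[
\sum_{i=0}^m t_i\,d(x,g_i)=d(x,g_0)+\sum_{i=1}^m\tau_i\big(d(x,g_i)-d(x,g_{i-1})\big),
\]
and the coefficients of the $\tau_i$ lie in $[-1,1]$.

Outside an event of probability at most $b^{3m}e^{-\lambda m}$, we have $\omega_x\le m$ on all of $B(1,3m)$, so the truncation plays no role. The inequality $\dim X_\omega(\sigma)\ge m$ then says that at least $m+1$ elements of this ball tie for the maximum at some point of $\Delta^m$. Applying Lemma~\ref{l:tie} of the appendix to each of the at most $b^m$ paths, we get
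\[
q\le b^{3m}e^{-\lambda m}+b^m\,\frac{(2\lambda\sqrt m)^m}{m!}.
\]
Since $m!\ge(m/e)^m$, our choices of $\lambda$ and $m$ give
\begin{equation}\label{eq:q}
b^{12m}q\le b^{-m}+\Big(\frac{2e\lambda b^{13}}{\sqrt m}\Big)^m\le 2^{1-m}<1 .
\end{equation}

Join two bad points by an edge if their distance is at most $6m$, and call the components of this graph \emph{clusters}. Suppose $1$ lies in an infinite cluster. For every $k$, the cluster contains a geodesic $1=v_0,v_1,\dots,v_{2k}$ of this graph. The bad points $v_0,v_2,\dots,v_{2k}$ are pairwise more than $6m$ apart in $\Lambda$, and consecutive ones are at most $12m$ apart.

There are at most $b^{12mk}$ sequences starting at $1$ with these two distance properties. The balls of radius $3m$ about the points of such a sequence are disjoint, so by independence all its points are bad with probability $q^{k+1}$. By \eqref{eq:q}, $b^{12mk}q^{k+1}\to0$. Hence, almost surely, all clusters are finite.

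\smallskip
\emph{Step 4: mass transport.}
Represent the given cycle by $c=\sum_\sigma\sigma\otimes v_\sigma\in C_m\otimes V$, where the $\sigma$ are $S$-paths starting at $1$. Writing $\Phi_\omega$ also for $\Phi_\omega\otimes\mathrm{id}$, put
\[
y_g=\Phi_\omega(gc)\in O_m\otimes V\qquad(g\in\Lambda).
\]
The chain $y_g$ has its vertices in $B(g,3m)$, and it is zero unless $g$ is bad.

As $c$ is a cycle in the coinvariants, $\partial c$ is a finite sum of terms $ha-a$ with $h\in\Lambda$ and $a\in C_{m-1}\otimes V$. For fixed $a$, the vertices of $\Phi_\omega(ga)$ lie within a bounded distance of $g$. So $\sum_g\Phi_\omega(ga)$ is a locally finite sum, and it equals $\sum_g\Phi_\omega(gha)$. Therefore $\sum_g\partial y_g=0$. The terms coming from different clusters have no vertex in common. It follows that, for each finite cluster $K$, the chain $\sum_{g\in K}y_g$ is a cycle of $O_*\otimes V$, and hence a boundary.

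Let $u\colon O_m\otimes V\to\R$ be a $\Lambda$-invariant linear form that vanishes on boundaries. Put $\theta(g,h)=u(y_g)/|K|$ if $g$ and $h$ lie in the same cluster $K$, and $\theta(g,h)=0$ otherwise. Almost surely,
\[
\sum_h\theta(1,h)=u(y_1)\qquad\text{and}\qquad\sum_g\theta(g,1)=0 .
\]
By equivariance, $\theta(1,h)$ and $\theta(h^{-1},1)$ have the same law. Also $\sum_h\Exp|\theta(1,h)|=\Exp|u(y_1)|<\infty$, because $y_1$ takes finitely many values. Fubini's theorem now gives
\[
u(\Psi c)=\Exp\,u(y_1)=\sum_h\Exp\,\theta(1,h)=\sum_g\Exp\,\theta(g,1)=0 .
\]
This holds for every such $u$, so $\Psi c$ is a boundary in $(O_*\otimes V)_\Lambda$. Since $\Psi$ is a homotopy equivalence, $c$ is a boundary in $(C_*\otimes V)_\Lambda$.
\end{proof}

\section{Some applications}\label{s:appl}

\subsection{Dimensions two and three}

In low dimensions, Theorem~\ref{t:main} becomes a list.

\begin{thm}\label{t:three}
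An infinite group $\Gamma$ of type $\FP_2$, for example a finitely presented one, with $\vcd\Gamma\le3$ is presentable by a product if and only if it is virtually one of the following:
\begin{enumerate}
\item $\Z$, or $F_k\times F_l$ with $k,l\ge1$;
\item $\Z^3$, or the integral Heisenberg group;
\item $\Z^2\rtimes F_k$ with $k\ge2$, where $F_k$ acts by upper unitriangular matrices;
\item a central extension of $F_k\times F_l$ by $\Z$, with $k,l\ge2$;
\item a central extension of $\Lambda$ by $\Z$, where $\Lambda$ is of type $\FP_\infty$, has $\cd_\Q\Lambda=2$, and is not presentable by a product;
\item $F_j\times F_k\times F_l$ with $j,k,l\ge2$;
\item $F_k\times\Lambda$ with $k\ge2$, where $\Lambda$ is of type $\FP$, has $\cd\Lambda=2$, and is not presentable by a product.
\end{enumerate}
If $\vcd\Gamma\le2$, it suffices to assume that $\Gamma$ is finitely generated, and $\Gamma$ is presentable by a product if and only if it is virtually as in \textup{(1)}.
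\end{thm}

The last statement can also be deduced from \cite{Bie81,Kro90}.

\begin{proof}
Each listed group has infinite centre or is a direct product of infinite groups.

For the converse, apply Theorem~\ref{t:main} with $n=3$, or with $n=2$ for the last statement. By \ref{back}(5), after shrinking $\Gamma_0$ we may assume that each $\Lambda_i$ with $\cd_\Q\Lambda_i=1$ is free, necessarily of rank at least two. We go through the possible values of $(h(N);\cd_\Q\Lambda_1,\dots,\cd_\Q\Lambda_s)$. We use that $N$ is torsion-free and nilpotent, and that extensions with free quotient split. Since $N$ is hypercentral, it is central if $N\cong\Z$, and the action on it is unitriangular in a suitable basis if $N\cong\Z^2$.

The values with sum at most two are $(1;\,)$, $(2;\,)$, $(1;1)$ and $(0;1,1)$, and they give (1). The values with sum three are
\[
(3;\,),\quad(2;1),\quad(1;1,1),\quad(1;2),\quad(0;1,1,1),\quad(0;1,2),
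\]
and they give (2) to (7) in this order. In the last case $\Lambda\times\Z$ embeds in $\Gamma_0$, whence $\cd\Lambda=2$.
\end{proof}

\subsection{Factors of infinite index}

Neofytidis \cite{Neo18} considered presentations in which both factors have infinite index. For fundamental groups of aspherical geometric manifolds of dimension at most four, he showed that such a presentation exists only for virtual direct products. He also showed that this fails for the five-dimensional Heisenberg group. His positive result needs no geometric hypothesis.

\begin{thm}
Let $\Gamma$ be of type $\FP_3$ with $\vcd\Gamma\le4$. If $\Gamma$ has a presentation by a product in which both factors have infinite index, then $\Gamma$ is virtually a direct product of two infinite groups.
\end{thm}

\begin{proof}
Passing to finite index subgroups and using Lemma~\ref{l:FP}, we may assume that $\Gamma=\Gamma_1\Gamma_2$ is of type $\FP$. If $A=\Gamma_1\cap\Gamma_2$ is trivial we are done, so let $\rk A\ge1$. The groups $\Gamma_1/A\cong\Gamma/\Gamma_2$ and $\Gamma_2/A\cong\Gamma/\Gamma_1$ are infinite. By Proposition~\ref{p:factors} their rational dimensions add up to at most $3$. So one of them, say $\Gamma_1/A$, has rational dimension $1$, and has a free subgroup of finite index. Lift that subgroup isomorphically to $F\subset\Gamma_1$. Then $F\cap\Gamma_2=1$, and $F\times\Gamma_2$ has finite index in $\Gamma$.
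\end{proof}

\subsection{Aspherical manifolds}

We return to Question~\ref{q:dom}.

\begin{thm}\label{t:asph}
Let $M$ be a closed connected oriented aspherical $n$-manifold with fundamental group $\Gamma$.
\begin{enumerate}
\item The centre of $\Gamma$ is isomorphic to $\Z^r$ for some $r$, and the quotient by it has rational cohomological dimension $n-r$.
\item $M$ is dominated by a product of two manifolds of positive dimensions if and only if $\Gamma$ is virtually a direct product of two infinite groups.
\end{enumerate}
\end{thm}

The ``if'' part of (2) is \cite[Theorem A]{Neo18}. The converse was known for non-positively curved manifolds \cite{KoL09}, in dimension three \cite{KoN13}, and for geometric four-manifolds and certain circle bundles \cite{Neo18}.

\begin{proof}
Part (1) is a case of Theorem~\ref{t:centre}.

For the ``only if'' part of (2), let $f\colon M_1\times M_2\to M$ have non-zero degree, with $n_i=\dim M_i\ge1$. Let $\Gamma_i$ be the image of $\pi_1(M_i)$. Replacing $M$ by a finite cover, we may assume that the multiplication $\mu\colon\Gamma_1\times\Gamma_2\to\Gamma$ is onto. Up to homotopy, $f$ factors through $B\mu$. Hence $\mu^*$ is injective on rational cohomology, and there are classes $\alpha_i\in H_{n_i}(\Gamma_i;\Q)$ with $\mu_*(\alpha_1\times\alpha_2)\ne0$.

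By (1), $A=\Gamma_1\cap\Gamma_2$ is free abelian of finite rank. Put $V=A\otimes\Q$. The kernel of $\mu$ is the antidiagonal copy of $A$, which gives the exact sequence
\[
\operatorname{Hom}(\Gamma_1\times\Gamma_2,V)\longrightarrow\operatorname{Hom}(A,V)\longrightarrow H^2(\Gamma;V)\stackrel{\mu^*}{\longrightarrow}H^2(\Gamma_1\times\Gamma_2;V).
\]
The first map is therefore onto. So there are homomorphisms $\varphi_i\colon\Gamma_i\to V$ with $\varphi_1(a)-\varphi_2(a)=a$ for all $a\in A$. Consequently the kernels $K_i$ of the maps $V\to H_1(\Gamma_i;\Q)$ satisfy $K_1\cap K_2=0$.

Choose a decomposition $V=V_1\oplus V_2$ with $K_i\subset V_i$. The projection $V\to V/V_i$ vanishes on $K_i$, so its restriction to $A$ extends to a homomorphism $\psi_i\colon\Gamma_i\to V/V_i$. Put $\Delta_i=\ker\psi_i$. Then $\Delta_i\cap A=V_i\cap A$, and so $\Delta_1\cap\Delta_2=1$. Since $\Gamma_i$ is finitely generated and $\psi_i(A)$ spans $V/V_i$, the subgroup $\Delta_iA$ has finite index in $\Gamma_i$. Also $(V_1\cap A)(V_2\cap A)$ has finite index in $A$. Thus $\Delta_1\times\Delta_2$ has finite index in $\Gamma$, and we are done unless some $\Delta_i$ is trivial.

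Suppose that $\Delta_1=1$. Then $\Gamma_1$ is abelian, hence central in $\Gamma$, and $\alpha_1$ lies in the $n_1$-th exterior power of $\Gamma_1\otimes\Q$. Since $n_1\ge1$, there are $z\in\Gamma_1$ and $\gamma\in H_{n-1}(\Gamma;\Q)$ whose Pontryagin product $z\cdot\gamma$ is non-zero in $H_n(\Gamma;\Q)$.

The homomorphism $\Z\times\Gamma\to\Gamma$, $(k,g)\mapsto z^kg$, pulls a class $x\in H^*(\Gamma;\Q)$ back to $1\times x+\xi\times\iota(x)$, where $\xi$ generates $H^1(\Z;\Z)$. Here $\iota$ is a graded derivation of degree $-1$, and $\iota(a)=a(z)$ for $a\in H^1(\Gamma;\Q)$. Let $w$ be the orientation class. Then $\iota(w)\neq0$, because its value on $\gamma$ is $\pm\langle w,z\cdot\gamma\rangle$. By Poincar\'e duality, $a\cup\iota(w)\ne0$ for some integral class $a$ of degree one. From
\[
0=\iota(a\cup w)=a(z)\,w-a\cup\iota(w)
\]
we get $a(z)\ne0$. So $\langle z\rangle\times\ker a$ has finite index in $\Gamma$, and $\ker a$ is infinite because $n\ge2$.
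\end{proof}

\appendix

\section{The probability of a multiple tie}

\begin{lem}\label{l:tie}
Let $\Sigma\subset\R^m$ be compact. Let $(\ell_x)_{x\in W}$ be a finite family of affine functions on $\R^m$ whose partial derivatives lie in $[-1,1]$. Let $(\omega_x)_{x\in W}$ be independent exponential variables of rate $\lambda$, and put $s_x(\tau)=\omega_x-\ell_x(\tau)$. The probability that, for some $\tau\in\Sigma$, at least $m+1$ indices attain $\max_x s_x(\tau)$ is at most
\[
(2\lambda\sqrt m)^m\operatorname{vol}(\Sigma).
\]
\end{lem}

\begin{proof}
Fix $y\in W$ and an $m$-element set $J\subset W\smallsetminus\{y\}$. Let $E(y,J)$ be the event that all elements of $J\cup\{y\}$ attain the maximum at a common point of $\Sigma$. Condition on $(\omega_x)_{x\notin J}$, and put
\[
\Sigma'=\{\tau\in\Sigma\mid s_x(\tau)\le s_y(\tau)\text{ for all }x\notin J\}.
\]
Then $E(y,J)$ occurs exactly when $(\omega_x)_{x\in J}$ lies in the image of $\Sigma'$ under the affine map
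\[
\tau\longmapsto\big(s_y(\tau)+\ell_x(\tau)\big)_{x\in J}.
\]
The linear part of this map has entries in $[-2,2]$. By Hadamard's inequality, its determinant has absolute value at most $(2\sqrt m)^m$. The density of $\omega_x$ at any real number $r$ is at most $\lambda\,\Prob(\omega_x>r)$. So the conditional probability of $E(y,J)$ is at most
\[
(2\lambda\sqrt m)^m\int_{\Sigma'}\ \prod_{x\in J}\Prob\big(\omega_x>s_y(\tau)+\ell_x(\tau)\ \big|\ \omega_y\big)\,d\tau .
\]
Let $E_\tau(y,J)$ be the event that $J=\{x\mid s_x(\tau)>s_y(\tau)\}$. Taking expectations, we find
\[
\Prob\big(E(y,J)\big)\le(2\lambda\sqrt m)^m\int_\Sigma\Prob\big(E_\tau(y,J)\big)\,d\tau .
\]
For fixed $\tau$, the numbers $s_x(\tau)$ are almost surely distinct. Then $E_\tau(y,J)$ says that $J$ indexes the $m$ largest of them and $y$ the next one, which happens for at most one pair $(y,J)$. Hence $\sum_{y,J}\Prob(E_\tau(y,J))\le1$, and summing over all pairs proves the lemma.
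\end{proof}

\end{document}
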